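\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\nn}{\mathbf n}
\newcommand{\bw}{\bar w}
\newcommand{\tm}{\tilde m}

\begin{document}

\title{The Basin of Attraction of a 3D Muskat Bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical bubble moving through a three-dimensional porous medium under gravity and surface tension is known to attract all sufficiently small Lipschitz perturbations, whatever the Bond number $\beta$. We determine how small they have to be. For large $\beta$, the radius of the largest Lipschitz ball in the basin of attraction lies between two absolute multiples of $\beta^{19/8}e^{-2\sqrt\beta}$. Below the first multiple, every bubble converges exponentially to a translating sphere. Below the second, there is a polynomial datum whose solution is global and stays for all large times at distance of order $\beta^{-2}$ from the set of spheres. We also give an explicit weighted norm in which the radius of the basin is of order one. The proof uses a grading of the nonlinearity by the degree of the spherical harmonics, and a shooting argument for the system that the grading produces as $\beta\to\infty$.
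\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider two immiscible incompressible fluids of the same viscosity $\mu$ in a porous medium of permeability $\kappa$. One of them fills a bounded set $D(t)\subset\mathbb R^3$ of volume $\frac43\pi R^3$, and the other fills its complement and is at rest at infinity. The velocity is given by Darcy's law,
\[
\frac\mu\kappa u=-\nabla p-g\rho e_3,\qquad \nabla\cdot u=0 .
\]
The interface $\Gamma(t)=\partial D(t)$ moves with the fluid. Across it the pressure jumps by $\sigma H/2$, where $H$ is the sum of the principal curvatures. This is the Muskat problem for a bubble.

As in \cite{GGHPS}, put $A_\sigma=\kappa\sigma/\mu>0$ and $A_\rho=g\kappa(\rho^{\rm out}-\rho^{\rm in})/\mu$. After a reflection we may assume $A_\rho\ge0$. We measure lengths in units of $R$ and times in units of $2R^3/A_\sigma$, and subtract the outer hydrostatic pressure. The problem becomes
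\begin{equation}\label{darcy}
u=-\nabla p+\beta\mathbf 1_{D(t)}e_3,\qquad\nabla\cdot u=0,\qquad p^{\rm in}-p^{\rm out}=H,\qquad \beta=\frac{2A_\rho R^2}{A_\sigma}.
\end{equation}
The only parameter left is the Bond number $\beta$. The unit sphere translating with velocity $\frac23\beta e_3$ is a solution, and its front is Rayleigh--Taylor unstable on scales larger than $\beta^{-1/2}$. We ask how large a perturbation this solution can absorb.

\subsection{State of the art}

Without gravity, the stability of circles and spheres is classical \cite{CP,PS}. For the translating circle, linear stability was found in \cite{TS}, and nonlinear stability was proved in \cite{YT} for smooth data and in \cite{GGPS1,GGPS2} in spaces of Wiener type, down to critical regularity. The three-dimensional problem was treated by Gancedo, Garc\'ia-Ju\'arez, Haziot, Patel and Strain. Their main result \cite[Theorem 1.1]{GGHPS} provides, for each $\beta$, a number $\varepsilon(\beta)>0$ such that Lipschitz perturbations smaller than $\varepsilon(\beta)$ decay exponentially. The size of $\varepsilon(\beta)$ is not determined there. The proof diagonalizes the linearized operator by a change of basis which is estimated by $e^{C\beta}$.

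An exponentially small threshold is expected on physical grounds. A disturbance grows near the front until the flow has swept it aside and stretched it. This mechanism was described for flames in \cite{Zel}, and for Saffman--Taylor fingers by Bensimon \cite{Ben}, who predicted a critical noise level of the form $e^{-c/\sqrt\sigma}$. These arguments are formal. They do not say whether a disturbance above the threshold eventually decays as well.

In the plane, the circle is not the only possible final state. Baroncini, Garc\'ia and Garc\'ia-Ju\'arez \cite{BGG} recently constructed the non-circular traveling bubbles predicted by Tanveer \cite{Tan87}, at distance of order $\beta^{-2}$ from the circle. They multiply the $n$-th Fourier mode by $\beta^n$ and study the resulting limit problem with factorial weights. Section \ref{sec:limit} is a three-dimensional and time-dependent counterpart of that rescaling. Our limit equation is also a relative of the Harry Dym type inner equations of \cite{Tan93}. The triangular form of the linearization, which is our starting point, comes from \cite{GGPS1,GGHPS}, and the final topological argument is of Wa\.zewski type \cite{Waz}.

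\subsection{Outline of the paper}

We finish this section with the contour equation and the main results. Section \ref{sec:S2} collects facts on spherical harmonics and weights, and the short-time theory of \cite{GGHPS}. In Section \ref{sec:spectral} we show that gravity lowers the degree at every order in the perturbation. Sections \ref{sec:semigroup} and \ref{sec:nonlinear} contain linear and nonlinear estimates that are uniform in $\beta$. The limit system is derived in Section \ref{sec:limit} and used in Section \ref{sec:trap} to construct a solution that does not relax. The theorems are proved in Section \ref{sec:proof}.

\subsection{The contour equation}

We use the parametrization of \cite{GGHPS},
\[
\Gamma(t)=\{c(t)+r(x,t)x:\ x\in\Sp\},\qquad r=(1+3f)^{1/3},\qquad\int_{\Sp}f=0,
\]
and write $z=x_3$. Derivatives of functions on $\Sp$ are tangential. The normal vector, weighted by the area element, and the curvature are
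\begin{equation}\label{nH}
\nn(f)=r^2x-r\nabla r,\qquad
H(f)=\frac1r\Big(\frac{2}{\sqrt{1+|\nabla\log r|^2}}-\operatorname{div}\frac{\nabla\log r}{\sqrt{1+|\nabla\log r|^2}}\Big).
\end{equation}
Given $\phi$ on $\Sp$, let $p$ be harmonic off $\Gamma$ and vanish at infinity, with continuous normal derivative and with $p^{\rm in}-p^{\rm out}=\phi(x)$ at the point $c+rx$. Set $\mathcal T(f)\phi=\nn(f)\cdot\nabla p$. Then \eqref{darcy} is equivalent to
\begin{equation}\label{contour}
\partial_tf=-\mathcal T(f)\big[H(f)-\beta rz\big]-\dot c\cdot\nn(f).
\end{equation}
The center $c(t)$ is at our disposal.

\subsubsection{Main Theorem}

Let
\[
\varepsilon_\beta=\beta^{19/8}e^{-2\sqrt\beta}.
\]
Bounded values of $\beta$ are covered by \cite{GGHPS}, so we only consider large ones. Solutions are understood as in that paper, and are unique in the sense of Proposition \ref{local} below.

\begin{thm}\label{main}
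There are absolute constants $c,C,\gamma,\beta_0>0$ such that the following holds for $\beta\ge\beta_0$.
\begin{enumerate}
\item[(i)] If $f_0\in W^{1,\infty}(\Sp)$ has mean zero and $\|f_0\|_{W^{1,\infty}}\le c\,\varepsilon_\beta$, then the solution with datum $f_0$ is global, and classical for $t>0$. The center can be chosen so that $c(t)-\frac23\beta te_3$ converges exponentially and
\[
\|f(t)\|_{C^2}\le C\beta^{-2}e^{-\gamma t}\,\frac{\|f_0\|_{W^{1,\infty}}}{\varepsilon_\beta},\qquad t\ge2 .
\]
\item[(ii)] There is an axisymmetric polynomial $f_0$ of mean zero, with $\|f_0\|_{W^{1,\infty}}\le C\varepsilon_\beta$, whose solution is global and classical and does not converge to a sphere. For all $t\ge1$, the Hausdorff distance from $\Gamma(t)$ to the set of all spheres lies between $c\beta^{-2}$ and $C\beta^{-2}$.
\end{enumerate}
\end{thm}

So the best $\varepsilon(\beta)$ in \cite[Theorem 1.1]{GGHPS} is comparable to $\varepsilon_\beta$. At that size it is the convergence itself that fails, and not only an estimate on the way to it.

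The second theorem describes the basin degree by degree. Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, and let $P_\ell=P_\ell(z)$ be the Legendre polynomial. We normalize the measure on $\Sp$ to have total mass one, and put $|f|_\ell=\sqrt{2\ell+1}\,\|\Pi_\ell f\|_{L^2}$, so that $|P_\ell|_\ell=1$. Define
\[
N=\lfloor\sqrt\beta\rfloor-2,\qquad
w_\ell=\frac{\beta^\ell}{(\ell+1)!\,(\ell+2)!},\qquad
\bw_\ell=\begin{cases}w_\ell,&\ell\le N,\\ w_N(\ell/N)^2,&\ell>N.\end{cases}
\]
Let $\mathbb A_\beta$ be the space of real functions with $\Pi_0f=\Pi_1f=0$ and
\[
\|f\|_\beta=\sum_{\ell\ge2}\bw_\ell|f|_\ell<\infty .
\]
The condition $\Pi_1f=0$ only fixes the center.

\begin{thm}\label{main2}
There are absolute constants $c_0,C,\gamma,k_0,\beta_0>0$ such that the following holds for $\beta\ge\beta_0$.
\begin{enumerate}
\item[(i)] If $f_0\in\mathbb A_\beta$ and $\|f_0\|_\beta\le c_0$, the solution is global and $\|f(t)\|_\beta\le Ce^{-\gamma t}\|f_0\|_\beta$.
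\item[(ii)] For every $k_0\le k\le N$ there is $A\in[\frac13,2]$ such that the datum $f_0=-AP_k/w_k$, which has $\|f_0\|_\beta=A$, generates a global solution with the properties in Theorem \ref{main}(ii).
\end{enumerate}
\end{thm}

\begin{remark}
The threshold for perturbations of degree $k$ is thus comparable to $(k+1)!\,(k+2)!\,\beta^{-k}$, uniformly in $k_0\le k\le N$. Part (i) also allows perturbations of degree two of size $c\beta^{-2}$, and analytic perturbations with $|f_0|_\ell\le c_\tau\exp(-2e^{-\tau/2}\sqrt\beta-\tau\ell)$, $\tau>0$.
\end{remark}

\begin{remark}
The largest weight is $w_N\asymp\beta^{-2}e^{2\sqrt\beta}$. The remaining factor $\beta^{3/8}\asymp N^{3/4}$ in $\varepsilon_\beta$ is the Lipschitz norm of the worst perturbation, a difference of two Legendre polynomials whose degrees are close to $N$ and about $\sqrt N$ apart.
\end{remark}

\begin{remark}
We do not prove that the ratio of the threshold to $\varepsilon_\beta$ has a limit. Nor do we decide whether the solutions in (ii) converge to non-spherical traveling bubbles.
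\end{remark}

From now on $c,C$ are absolute constants and $\beta$ is large. A constant $C_K$ may depend on a bound $K$, and statements that involve it hold for $\beta\ge\beta_K$.

\section{Analysis on $\Sp$}\label{sec:S2}

\subsection{Spherical harmonics}

Let $Y_{\ell,j}$, $|j|\le\ell$, be the usual orthonormal basis and $\hat f_{\ell,j}$ the coefficients of $f$. The addition formula and Bernstein's inequality give $\|\Pi_\ell f\|_{C^s}\le C_s\ell^s|f|_\ell$ for $\ell\ge1$. We also have
\begin{equation}\label{three}
zY_{\ell,j}=b_{\ell+1,j}Y_{\ell+1,j}+b_{\ell,j}Y_{\ell-1,j},\qquad b_{\ell,j}=\Big(\frac{\ell^2-j^2}{4\ell^2-1}\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{legendre}
If $1\le n\le N/4$, then $\|P_N-P_{N-2n}\|_{W^{1,\infty}}\le C\sqrt{nN}$.
\end{lemma}

\begin{proof}
With $z=\cos\theta$ one has $|P_k|\le C(k\sin\theta)^{-1/2}$ and $|\partial_\theta P_k|\le C(k/\sin\theta)^{1/2}$ \cite[Theorem 7.32.2]{Sz}. The identity $P_{k+1}-P_{k-1}=\frac{2k+1}{k(k+1)}(z^2-1)P_k'$ then gives
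\[
|P_N-P_{N-2n}|\le C\min\big\{(N\sin\theta)^{-1/2},\ n(\sin\theta/N)^{1/2}\big\}\le C(n/N)^{1/2}.
\]
Now apply Bernstein's inequality.
\end{proof}

\subsection{The weights}

We have $w_{\ell+1}/w_\ell=\beta/((\ell+2)(\ell+3))$. Hence $\bw$ is nondecreasing and $w\le\bw$. Multiplying these ratios and using Stirling's formula, we find
\begin{equation}\label{gauss}
w_N\asymp\beta^{-2}e^{2\sqrt\beta},\qquad \varepsilon_\beta\asymp\frac{N^{3/4}}{w_N},\qquad
w_\ell\le Cw_N\exp\Big(-c\min\Big\{\frac{(\ell-N)^2}N,\ |\ell-N|\Big\}\Big).
\end{equation}
Put $\lambda_\ell=\min\{\ell,N\}$.

\begin{lemma}\label{weights}
For $s\ge j\ge2$,
\begin{gather}
w_{s+j}\le Cj^74^{-j}s^{-4}w_sw_j,\label{w1}\\
\bw_j\ge cN^4\,4^{\lambda_j}\lambda_j^3j^2,\label{w2}\\
j^2\lambda_j^3\,\bw_{s+j}\le C\lambda_s^{-4}\bw_s\bw_j.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
The quotient $w_{s+j}/(w_sw_j)$ is at most $Cj^3\binom{s+j}j^{-2}$, and $\binom{s+j}j\ge(s/j)^22^{j-2}$. This gives \eqref{w1}. For $j\le N$, Stirling's formula gives $w_j\ge c(N/j)^{2j}e^{2j}j^{-4}\ge cN^4e^{2j}j^{-8}$. Since $e^2>4$, \eqref{w2} follows, also for $j>N$. If $s<N/2$, \eqref{w3} is a consequence of \eqref{w1}. If $s\ge N/2$, every ratio $w_{\ell+1}/w_\ell$ with $\ell\ge s$ is at most $4$. So $\bw_{s+j}\le4^{1+\lambda_j}\bw_s$, and we use \eqref{w2}.
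\end{proof}

Besides $\|\cdot\|_\beta$ we need three norms,
\[
\|f\|_-=\sum_\ell\lambda_\ell^{-3}\bw_\ell|f|_\ell,\quad
\|f\|_+=\sum_\ell\Big(1+\frac{\ell^3}{N^3}\Big)\bw_\ell|f|_\ell,\quad
\|f\|_*=\sum_\ell\Big(\ell+\frac{\ell^3}N\Big)\bw_\ell|f|_\ell .
\]
They satisfy $\|f\|_-\le\|f\|_\beta\le\|f\|_+\le\|f\|_*$ and, by \eqref{w2},
\begin{equation}\label{embed}
\|f\|_{C^2}\le C\beta^{-2}\|f\|_-,\qquad \|f\|_+\le\|f\|_\beta+N^{-2}\|f\|_* .
\end{equation}

\subsection{Short-time theory}

Let $\|f\|_{X_T}=\sup_{0<t\le T}(\|f(t)\|_{W^{1,\infty}}+t^{5/6}\|f(t)\|_{C^{3,1/2}})$. The next statement is all that we need from the critical theory of \cite{GGHPS}.

\begin{prop}\label{local}
There is an absolute $c_1>0$ with the following property. Let $t_0=c_1\beta^{-3/2}$, and let $f_0$ have mean zero and $\|f_0\|_{W^{1,\infty}}\le c_1^2/\beta$. With the center chosen as in \cite{GGHPS}, equation \eqref{contour} has a mild solution on $[0,t_0]$, classical for $t>0$, with $\|f\|_{X_{t_0}}\le C\|f_0\|_{W^{1,\infty}}$. For each $T\le t_0$ it is the only one with $\|f\|_{X_T}\le c_1/\beta$.
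\end{prop}

\begin{proof}
In that frame the equation is $\partial_tf=\mathcal L^0f+\beta\mathcal L^1f+\mathcal Q^0(f)$. The operators $\mathcal L^0,\mathcal L^1$ do not depend on $\beta$, and $\mathcal L^1:C^{1,1/2}\to C^{1/2}$ is bounded \cite[Section 3]{GGHPS}. By \cite[Lemma 5.6]{GGHPS} with $A_\rho=0$, the solution of $\partial_tf=\mathcal L^0f+g$ with data of mean zero obeys
\[
\|f\|_{X_T}\le C\|f_0\|_{W^{1,\infty}}+C\sup_{t\le T}t^{5/6}\|g(t)\|_{C^{1/2}} .
\]
Moreover $\mathcal Q^0(0)=0$, and by \cite[Lemma 6.8]{GGHPS}, for $f,g$ in a fixed small Lipschitz ball,
\begin{multline*}
\|\mathcal Q^0(f)-\mathcal Q^0(g)\|_{C^{1/2}}\le C\beta\big(\|f\|_{W^{1,\infty}}+\|g\|_{W^{1,\infty}}\big)\|f-g\|_{C^{3,1/2}}\\
+C\beta\big(\|f\|_{C^{3,1/2}}+\|g\|_{C^{3,1/2}}\big)\|f-g\|_{W^{1,\infty}} .
\end{multline*}
Interpolation gives $t^{5/6}\beta\|\mathcal L^1f\|_{C^{1/2}}\le C\beta t^{2/3}\|f\|_{X_T}$. Hence the Duhamel map of $\mathcal L^0$ is a contraction in the stated ball. The solution is classical for $t>0$ as in \cite[Section 7]{GGHPS}.
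\end{proof}

Every solution in this paper stays within $C\beta^{-2}$ of a sphere in the Lipschitz norm. Proposition \ref{local}, applied at successive times, therefore identifies it uniquely.

\section{Spectral form of the equation}\label{sec:spectral}

We choose the center so that $\Pi_1f=0$. For $f$ small in $W^{1,\infty}$, let $\mathcal P(f)g=g-a\cdot\nn(f)$, where $a\in\mathbb R^3$ is the unique vector for which $\Pi_1$ of the result vanishes. Then \eqref{contour} becomes
\begin{equation}\label{eq}
\partial_tf=\mathcal S(f)+\beta\mathcal G(f),\qquad
\mathcal S(f)=-\mathcal P(f)\mathcal T(f)H(f),\qquad\mathcal G(f)=\mathcal P(f)\mathcal T(f)[rz].
\end{equation}
Both $\mathcal S$ and $\mathcal G$ have mean zero and vanish at $f=0$. Let $\mathcal S_k,\mathcal G_k$ be their symmetric $k$-linear Taylor coefficients at $0$.

\begin{lemma}\label{structure}
Let $g_1,\dots,g_k$ be spherical harmonics of degrees $\ell_1\ge\dots\ge\ell_k\ge2$ with $|g_i|_{\ell_i}=1$, and let $d=\sum\ell_i$. Then $\mathcal S_k(g_1,\dots,g_k)$ has degree at most $d$, and $\mathcal G_k(g_1,\dots,g_k)$ has degree at most $d-1$. Moreover
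\begin{equation}\label{multi}
\sum_\ell|\mathcal S_k(g_1,\dots,g_k)|_\ell\le C^k\ell_1^3\prod_{i\ge2}\ell_i^2,\qquad
\sum_\ell|\mathcal G_k(g_1,\dots,g_k)|_\ell\le C^k\ell_1^2\prod_{i\ge2}\ell_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Pull back the problem that defines $\mathcal T(f)$ by the bi-Lipschitz map $\varrho x\mapsto\varrho\,r(x)x$. We get a divergence form equation on $\mathbb R^3\setminus\Sp$ whose coefficient matrix is an analytic function of $(f,\nabla f)$, equal to the identity at $f=0$. The pairing $\langle\mathcal T(f)\phi,\psi\rangle$ is the associated Dirichlet form of $p$ and any extension with jump $\psi$. By the Lax--Milgram lemma, $f\mapsto\mathcal T(f)$ is analytic from a ball of $W^{1,\infty}$ to the bounded operators $H^{1/2}\to H^{-1/2}$. Likewise $\mathcal P(f)$ is analytic with values in the bounded operators on $H^{-1/2}$. By Cauchy's estimates, the multilinear coefficient of $\mathcal P\mathcal T$ on a subfamily $(g_i)_{i\in I}$ has norm at most $C^k\prod_{I}\ell_i$.

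Next consider the multilinear coefficients of $H$ and of $rz$ on such a subfamily. They are polynomials of degree at most $1+\sum_I\ell_i$, and each monomial of $H$ contains at most one second derivative. Put the factor of highest degree in $L^2$, where $\|g_i\|_{L^2}\le\ell_i^{-1/2}$, and the others in $L^\infty$. This bounds the two coefficients in $H^{1/2}$ by $C^k\ell_1\prod_I\ell_i$ and by $C^k$, respectively. Therefore
\begin{equation}\label{Hminus}
\|\mathcal S_k\|_{H^{-1/2}}\le C^k\ell_1\prod_{i\ge1}\ell_i,\qquad\|\mathcal G_k\|_{H^{-1/2}}\le C^k\prod_{i\ge1}\ell_i .
\end{equation}

\textbf{Step 2.} The maps $\mathcal P,\mathcal T,H$ commute with rotations. Let $\ell'=d-\ell_1$. By the Clebsch--Gordan rule, $\mathcal S_k$ only has components of degree $\ell$ with $|\ell-\ell_1|\le\ell'$. For $\mathcal G_k$, which also depends linearly on $e_3$, the condition is $|\ell-\ell_1|\le\ell'+1$. On such a band the Cauchy--Schwarz inequality gives $\sum_\ell|g|_\ell\le Cd\sqrt{\ell'+1}\,\|g\|_{H^{-1/2}}$. Since $d\le k\ell_1$ and $\ell'\le\prod_{i\ge2}\ell_i$, \eqref{multi} follows from \eqref{Hminus}.

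\textbf{Step 3.} It remains to lower the degree of $\mathcal G_k$. Take the center at the origin. Inside $D$, the Newtonian potential of $D$ equals $\frac12-\frac16|X|^2+\Phi(X)$ with $\Phi$ harmonic. The velocity due to gravity is $\beta$ times the sum of $\mathbf 1_De_3$ and the gradient of the vertical derivative of this potential. Inside $D$ it is thus $\beta(\frac23e_3+\nabla\partial_3\Phi)$. As $\mathcal P(f)$ annihilates $e_3\cdot\nn(f)$,
\begin{equation}\label{G}
\mathcal G(f)=\mathcal P(f)\big[\nn(f)\cdot(\nabla\partial_3\Phi)(rx)\big].
\end{equation}
Expanding the Newtonian kernel and integrating between the radii $1$ and $r$, we get near the origin
\begin{equation}\label{Phi}
\Phi(\varrho x)=\sum_{\ell\ge0}\frac{\varrho^\ell}{2\ell+1}\,\Pi_\ell\Big[\frac{r^{2-\ell}-1}{2-\ell}\Big](x),
\end{equation}
where the bracket means $\log r$ if $\ell=2$.

For $f=\sum s_ig_i$ with $s$ small, $\Phi$ is smooth up to $\Gamma$ and smooth in $s$. So \eqref{G} may be expanded in powers of $s$ by the chain rule. By \eqref{Phi}, the coefficient of $\prod_Is_i$ in $\Phi$ is a harmonic polynomial of degree at most $\sum_I\ell_i$, and $\partial_3$ lowers this degree by one. For a spherical harmonic $Y$ of degree $\ell$,
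\begin{equation}\label{flux}
\nn(f)\cdot\nabla(\varrho^\ell Y)(rx)=\ell r^{\ell+1}Y-r^\ell\nabla r\cdot\nabla Y .
\end{equation}
Here, and in $\mathcal P(f)$, each further factor $g_i$ raises the degree by at most $\ell_i$.
\end{proof}

Write $\mathcal S+\beta\mathcal G=\mathcal L+\mathcal Q$, with $\mathcal L$ linear and $\mathcal Q$ at least quadratic. From $\mathcal T(0)=\frac{\ell(\ell+1)}{2\ell+1}$ and \eqref{G} we recover the formula of \cite[Section 4]{GGHPS},
\[
\mathcal LY_{\ell,j}=-a_\ell Y_{\ell,j}+\beta(\ell-1)b_{\ell,j}Y_{\ell-1,j},\qquad a_\ell=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{2\ell+1}.
\]
In our frame the last term is absent for $\ell=2$. The weights $w_\ell$ remove $\beta$ from this formula. Indeed, put $\mu_{\ell,j}=w_\ell\sqrt{2\ell+1}\,\hat f_{\ell,j}$, so that $w_\ell^2|f|_\ell^2=\sum_j|\mu_{\ell,j}|^2$. Then $\partial_tf=\mathcal Lf$ reads
\begin{equation}\label{chain}
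\dot\mu_{\ell,j}=-a_\ell\mu_{\ell,j}+a_{\ell+1}\Big(1-\frac{j^2}{(\ell+1)^2}\Big)^{1/2}\mu_{\ell+1,j},\qquad\ell\ge2 .
\end{equation}

For $j=0$ this is the forward equation $\dot\mu=L\mu$ of the Markov chain that jumps from $\ell$ to $\ell-1$ at rate $a_\ell$ and is killed when it leaves $2$. Let $p_t(k,\ell)$ be its transition probabilities. Since $1/a_\ell=1/(\ell^2-1)-1/((\ell+1)^2-1)$, we have for $k\ge\ell$
\begin{equation}\label{life}
\int_0^\infty p_t(k,\ell)\,dt=\frac1{a_\ell},\qquad\sum_{i\ge\ell}\frac1{a_i}=\frac1{\ell^2-1}.
\end{equation}
In particular, from any starting point the expected time spent at indices $\ge\ell$ is at most $1/(\ell^2-1)$.

\section{Semigroup estimates}\label{sec:semigroup}

Let $h_\ell=2-1/\ell+\lambda_\ell/N$ and $[f]=\sum_\ell h_\ell\bw_\ell|f|_\ell$, so that $\|f\|_\beta\le[f]\le3\|f\|_\beta$. Let $E_T$ be the space of $f\in C([0,T];\mathbb A_\beta)$ with
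\[
\|f\|_{E_T}=\sup_{t\le T}\|f\|_\beta+\int_0^T\|f\|_*\,dt<\infty .
\]

\begin{lemma}\label{dissip}
The solution of $\partial_tf=\mathcal Lf+g$ satisfies
\[
\frac d{dt}[f]+c\|f\|_*\le3\|g\|_\beta,\qquad
\|f\|_{E_T}\le C\|f(0)\|_\beta+C\int_0^T\|g\|_\beta\,dt .
\]
\end{lemma}

\begin{proof}
By density it suffices to consider polynomials. By \eqref{chain}, the coefficient of $\bw_\ell|f|_\ell$ in $-\frac d{dt}[f]$ is at least $a_\ell(h_\ell-\vartheta_\ell h_{\ell-1})$, where $\vartheta_2=0$ and $\vartheta_\ell=\bw_{\ell-1}w_\ell/(\bw_\ell w_{\ell-1})$ for $\ell\ge3$. For $3\le\ell\le N$ we have $\vartheta_\ell=1$ and $h_\ell-h_{\ell-1}\ge\ell^{-2}+N^{-1}$. For $\ell>N$ we have $\vartheta_\ell\le1-c/N$. In all cases the coefficient is at least $c(\ell+\ell^3/N)$.
\end{proof}

Lipschitz data of size $\varepsilon_\beta$ are not bounded in $\mathbb A_\beta$, even after the smoothing of Proposition \ref{local}. The sharp power of $\beta$ comes from a cancellation between neighboring degrees.

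\begin{prop}\label{lip}
If $\Pi_0f_0=\Pi_1f_0=0$ and $\|f_0\|_{W^{1,\infty}}+N^{-5/2}\|f_0\|_{C^{3,1/2}}\le A\varepsilon_\beta$, then $f_0\in\mathbb A_\beta$ and
\[
\sup_{t\ge0}\|e^{t\mathcal L}f_0\|_-+\int_0^\infty\|e^{t\mathcal L}f_0\|_+\,dt\le CA .
\]
\end{prop}

\begin{proof}
Let $u_\ell(t)=\bw_\ell|e^{t\mathcal L}f_0|_\ell$, and let $\mu_{k,j}$ denote the coefficients of $f_0$.

\textbf{Step 1: high degrees.} By \eqref{gauss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\sum_kw_k|f_0|_k\le Cw_NN^{-1/4}\|\nabla f_0\|_{L^2}\le CN^{1/2}A .
\end{equation}
The part of this sum with $k\le N/2$ is at most $Ce^{-cN}A$. Jackson's inequality on dyadic blocks gives $\sum_{k>N}(k/N)^2|f_0|_k\le CN^{-5/2}\|f_0\|_{C^{3,1/2}}$, so that $\|f_0\|_\beta\le CN^{3/4}A$. By Lemma \ref{dissip}, the degrees $\ell>N$ contribute at most $CN^{-2}N^{3/4}A$ to the quantity we are estimating. It therefore suffices to show that
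\begin{equation}\label{goal}
\int_0^\infty u_\ell\,dt\le C\ell^{-3/2}A,\qquad\sup_tu_\ell\le C\ell^{3/2}A,\qquad\ell\le N .
\end{equation}
For $\ell\ge N^{1/3}$, both bounds follow from \eqref{chain}, \eqref{life} and \eqref{mass}. For $\ell<N^{1/3}$ the second follows from the first, because $u_\ell(t)\le u_\ell(0)+a_{\ell+1}\int_0^\infty u_{\ell+1}$.

\textbf{Step 2: the cancellation.} Let $K=\lceil N/2\rceil$. We claim that
\begin{equation}\label{cancel}
\Big|\sum_{k\ge K}\mu_{k,j}\Big|\le CA,\qquad|j|\le N^{1/3}.
\end{equation}
The sum equals $\langle\nabla f_0,\nabla\Psi\rangle$, where $\Psi=\sum_{k\ge K}c_kY_{k,j}$ and $c_k=w_k\sqrt{2k+1}/(k(k+1))$. For $K\le k\le2N$ the ratio $c_{k+1}/c_k$ is $1+O((|k-N|+1)/N)$, and consecutive ratios differ by $O(1/N)$. Hence
\[
|c_{k+1}-2c_k+c_{k-1}|\le\frac CN\Big(1+\frac{(k-N)^2}N\Big)c_k .
\]
The terms with $k$ near $K$ or above $2N$ are exponentially small by \eqref{gauss}. In \eqref{three} we have $b_{k,j}=\frac12+O(N^{-4/3})$. So, up to this error, multiplication by $1-z$ acts on $(c_k)$ as $-\frac12$ times the second difference. Parseval's identity and \eqref{gauss} now give
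\[
\|\nabla\Psi\|_{L^2}+N\|\Psi\|_{L^2}+N\|\nabla((1-z)\Psi)\|_{L^2}\le Cw_NN^{-1/4}.
\]
Thus $\|(1+N(1-z))\nabla\Psi\|_{L^2}\le Cw_NN^{-1/4}$. Since $\|(1+N(1-z))^{-1}\|_{L^2}\le N^{-1/2}$, we obtain $\|\nabla\Psi\|_{L^1}\le Cw_NN^{-3/4}$. This proves \eqref{cancel}.

\textbf{Step 3: low degrees.} Let $\ell<N^{1/3}$ and $|j|\le\ell$. The solution of \eqref{chain} is
\[
\mu_{\ell,j}(t)=\sum_{k\ge\ell}p_t(k,\ell)\prod_{i=\ell+1}^k\Big(1-\frac{j^2}{i^2}\Big)^{1/2}\mu_{k,j}.
\]
The terms with $k<K$ are negligible. For $k\ge K$, the product over $K<i\le k$ is $1+O(\ell^2/N)$. Also $p_t(k,\ell)$ is the average of $p_{t-\tau}(K,\ell)$ over the hitting time $\tau$ of $K$, which has mean at most $K^{-2}$. The forward equation and \eqref{life} give $\int|\partial_tp_t(K,\ell)|\,dt\le2$. Therefore $\int|p_t(k,\ell)-p_t(K,\ell)|\,dt\le2K^{-2}$. Together with \eqref{mass} and \eqref{cancel}, this yields
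\[
\int_0^\infty u_\ell\,dt\le\frac{C\sqrt\ell\,A}{a_\ell}+C\Big(\frac{\ell^2}{Na_\ell}+\frac1{N^2}\Big)N^{1/2}A\le C\ell^{-3/2}A,
\]
which is \eqref{goal}.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

\begin{prop}\label{nonlin}
If $\|f\|_-,\|g\|_-\le K$, then
\begin{gather*}
\|\mathcal Q(f)\|_\beta\le C_K\|f\|_-\|f\|_+,\\
\|\mathcal Q(f)-\mathcal Q(g)\|_\beta\le C_K\big(\|f\|_-+\|g\|_-\big)\|f-g\|_++C_K\big(\|f\|_++\|g\|_+\big)\|f-g\|_- .
\end{gather*}
\end{prop}

\begin{proof}
Take $g_1,\dots,g_k$ as in Lemma \ref{structure}, with $k\ge2$, and let $\gamma_k=\prod_{i\le k}\lambda_i^{-1}$. Apply \eqref{w3} successively with $s=\ell_1+\dots+\ell_{i-1}$ and $j=\ell_i$. Since $s\ge i$, this gives
\[
\bw_d\prod_{i\ge2}\ell_i^2\le C^k\gamma_k\lambda_{\ell_1}^{-4}\,\bw_{\ell_1}\prod_{i\ge2}\lambda_{\ell_i}^{-3}\bw_{\ell_i}.
\]
The degree lost by $\mathcal G_k$ pays for the factor $\beta$, because $\beta\bw_{d-1}\le C\lambda_d^2\bw_d\le Ck^2\lambda_{\ell_1}^2\bw_d$. Also $\ell^3\lambda_\ell^{-4}+\ell^2\lambda_\ell^{-2}\le2(1+\ell^3/N^3)$. By \eqref{multi},
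\begin{equation}\label{tuple}
\bw_d\sum_\ell|\mathcal S_k|_\ell+\beta\bw_{d-1}\sum_\ell|\mathcal G_k|_\ell
\le C^k\gamma_k\Big(1+\frac{\ell_1^3}{N^3}\Big)\bw_{\ell_1}\prod_{i\ge2}\lambda_{\ell_i}^{-3}\bw_{\ell_i}.
\end{equation}
As $\bw$ is nondecreasing, the left side dominates $\|\mathcal S_k+\beta\mathcal G_k\|_\beta$.

Now sum over the degrees and over $k$. The series $\sum_k(CK)^k\gamma_k$ is bounded uniformly for $N\ge2CK$. The Taylor series does represent $\mathcal Q(f)$, because $f$ is small in $C^2$ by \eqref{embed}. Differences are handled by telescoping.
\end{proof}

\begin{prop}\label{wp}
For each $K$ there is $T_K>0$ such that, if $\|f_0\|_\beta\le K$, then \eqref{eq} has a unique solution in $E_{T_K}$. It depends continuously on $f_0$, is classical for $t>0$, and describes the same interface as the solution of Proposition \ref{local}.
\end{prop}

\begin{proof}
By \eqref{embed}, $\int_0^T\|f\|_+\le(T+N^{-2})\|f\|_{E_T}$. Lemma \ref{dissip} and Proposition \ref{nonlin} thus make the Duhamel map a contraction on a ball of radius $CK$, for small $T$ and large $N$.

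Lemma \ref{dissip} and the first bound of Proposition \ref{nonlin} remain true if $\bw_\ell$ is replaced by $\ell^3\bw_\ell$ in all norms except $\|\cdot\|_-$, because $d^3\le k^3\ell_1^3$. So the stronger norm $\sum\ell^3\bw_\ell|f|_\ell$ is propagated. It is integrable in time, hence $O(1/t)$, and it controls $\|f\|_{C^5}$. Thus $f$ is classical for $t>0$. By interpolation $t^{5/6}\|f\|_{C^{3,1/2}}\to0$ as $t\to0$. After a change of center, the solution therefore lies in the uniqueness class of Proposition \ref{local}.
\end{proof}

\section{The limit system}\label{sec:limit}

In this section and the next, $f=\sum_{\ell\ge2}f_\ell P_\ell$ is axisymmetric, a property that is preserved by uniqueness. We put $\mu_\ell=-w_\ell f_\ell$, and $\|\cdot\|$ denotes the $\ell^1$ norm of sequences indexed by $\ell\ge2$. Let $\mathcal Q^{\rm top}$ be obtained from $\mathcal Q$ by keeping, in the notation of Lemma \ref{structure}, only the component of degree $d$ of $\mathcal S_k$ and the component of degree $d-1$ of $\mathcal G_k$.

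\begin{lemma}\label{error}
If $\|f\|_\beta\le K$, then $\|\mathcal Q(f)-\mathcal Q^{\rm top}(f)\|_\beta\le C_KN^{-1/2}\|f\|_*$.
\end{lemma}

\begin{proof}
If $d\le\sqrt N$, the discarded components carry weights that are smaller than those in \eqref{tuple} by a factor $Cd^2/\beta\le C/N$. If $d>\sqrt N$, then $\ell_1>\sqrt N/k$, and so $1+\ell_1^3/N^3\le kN^{-1/2}(\ell_1+\ell_1^3/N)$. Sum as in Proposition \ref{nonlin}.
\end{proof}

In the variables $\mu$, the system $\partial_tf=\mathcal Lf+\mathcal Q^{\rm top}(f)$ does not depend on $\beta$. It has a closed form after a change of unknown. Define
\[
\omega_\ell=\frac1{(\ell-1)(\ell+1)(\ell+2)!\,(2\ell-1)!!},\qquad
\theta_\ell=\frac{\ell-1}{4(2\ell+1)(2\ell+3)}\in\Big[0,\frac1{126}\Big].
\]
On formal power series in $\xi$, let $a\xi^\ell=a_\ell\xi^\ell$ and $B=B_0+B_1$, where $B_0\xi^{\ell+1}=\frac{\ell-1}4\xi^\ell$ and $B_1\xi^{\ell+1}=\theta_\ell\xi^\ell$ for $\ell\ge1$. Both $a$ and $B$ annihilate constants.

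\begin{prop}\label{limit}
There is an analytic bijection $\Theta$ of $\ell^1$, independent of $\beta$, with the following properties.
\begin{enumerate}
\item[(i)] $\Theta$, $\Theta^{-1}$ and the derivative of $\Theta$ are bounded on bounded sets, and $\Theta(\mu)_2=\mu_2$. If $\|\mu\|\le3$ and $\mu$ is supported in $\ell\ge k_0$, then $\|\Theta(\mu)-\mu\|\le C/k_0$. Also $\sum\ell^3|\Theta(\mu)_\ell|\le C_K\sum\ell^3|\mu_\ell|$ when $\|\mu\|\le K$.
\item[(ii)] In terms of $\tm=\Theta(\mu)$ and $q=\sum_{\ell\ge2}\tm_\ell\xi^\ell/\omega_\ell$, the system $\partial_tf=\mathcal Lf+\mathcal Q^{\rm top}(f)$ is
\begin{equation}\label{qeq}
\partial_tq=-aq+Bq+\frac{3q^2-q^3}{4\xi}+(3q-3q^2+q^3)\,aq+R(q),
\end{equation}
where $R(q)=\frac12(1-q)^3B_1[(1-q)^{-2}-1]-B_1q$. Its linear part is $\dot{\tm}=L\tm$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: symbols.} Keep the numbers $\beta^\ell f_\ell$ fixed, put $z=\beta\zeta$, and let $\beta\to\infty$ in each Taylor coefficient with respect to $f$. The limit of an expression is a formal power series in $\zeta$, which we call its symbol. By Lemma \ref{structure}, the symbol of $\mathcal S+\beta\mathcal G$ retains exactly $\mathcal L+\mathcal Q^{\rm top}$. The symbol of $f$ is $\hat f=\sum\beta^\ell\pi_\ell f_\ell\zeta^\ell$, where $\pi_\ell=(2\ell-1)!!/\ell!$ is the leading coefficient of $P_\ell$.

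In this proof, $r$ and other expressions stand for their symbols. Symbols are multiplicative. With $E=\zeta\partial_\zeta$, the symbol of $\nabla g\cdot\nabla h$ is $-Eg\,Eh$, and that of $\operatorname{div}(g\nabla h)$ is $-(E+1)(g\,Eh)$. Introduce
\[
\eta=E\log r,\qquad\xi=r\zeta,\qquad D=\xi\partial_\xi=\frac E{1+\eta},\qquad F(\xi)=r^2-1,\qquad W=1+F-DF .
\]
Then $W=r^2(1-\eta)/(1+\eta)$, and \eqref{nH} gives
\begin{equation}\label{Hsym}
H=\frac1{r\sqrt{1-\eta^2}}\Big(2+\eta+\frac{E\eta}{1-\eta^2}\Big)=(D+2)W^{-1/2}.
\end{equation}
Taking $\partial_tF$ at fixed $\xi$, we also have $\partial_t\hat f=\frac12r(1+\eta)\partial_tF$.

\textbf{Step 2: the velocity.} As for $\Phi$ in Lemma \ref{structure}, the Taylor coefficients of $p^{\rm in}$ and $p^{\rm out}$ are finite sums of solid harmonics. Their degrees are at most $d$, by the Clebsch--Gordan rule, and the transmission conditions hold as identities of formal series.

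Up to normalization, the trace of $\varrho^\ell P_\ell$ on $\Gamma$ has symbol $g=\xi^\ell$. By \eqref{flux}, its flux $\nn\cdot\nabla$ has symbol $r(1+\eta)Dg$. The trace of $\varrho^{-\ell-1}P_\ell$ has symbol $g=r^{-\ell-1}\zeta^\ell$, and its flux has symbol
\[
-r\,(\ell+1-\ell\eta)\,g=-r(1+\eta)(D+1)g .
\]
Thus $p^{\rm in}-p^{\rm out}=H$ and $Dp^{\rm in}=-(D+1)p^{\rm out}$. It follows that the symbol of $\mathcal T(f)H$ is
\[
r(1+\eta)\frac{D(D+1)}{2D+1}H .
\]

For gravity we use Lagrange inversion, which gives
\begin{equation}\label{lagr}
F_\ell=2\,[\zeta^\ell]\frac{(1+3\hat f)^{(2-\ell)/3}-1}{2-\ell},\qquad
\hat f_\ell=[\xi^\ell]\frac{(1+F)^{(\ell+3)/2}}{\ell+3}.
\end{equation}
By \eqref{Phi}, the trace of $\Phi$ has symbol $\sum F_\ell\xi^\ell/(2(2\ell+1))$. Since $\partial_3(\varrho^{\ell+1}P_{\ell+1})=(\ell+1)\varrho^\ell P_\ell$, the operator $\beta\partial_3$ sends $\xi^{\ell+1}$ to $\frac{(\ell+1)^2}{2\ell+1}\xi^\ell$. Finally, $\mathcal P(f)$ subtracts the flux of a multiple of $X_3$, that is, a multiple of $r(1+\eta)\xi$. Dividing by $r(1+\eta)$ and using \eqref{Hsym}, we obtain for $\ell\ge2$
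\[
\frac12\dot F_\ell=-\frac{\ell(\ell+1)(\ell+2)}{2\ell+1}\,(W^{-1/2})_\ell+\frac{\ell(\ell+1)^2}{2(2\ell+1)(2\ell+3)}F_{\ell+1}.
\]

As $W_\ell=-(\ell-1)F_\ell$, this says $\partial_tW=2aW^{-1/2}+BW$. Put $q=1-W^{-1/2}$. Then $\partial_tq=(1-q)^3(-aq+\frac12B(1-q)^{-2})$. Since $B_0v=\frac14(v'-2v/\xi)$ for $v=O(\xi^2)$, this is \eqref{qeq}. The formula for the linear part follows from $(\frac{\ell-1}4+\theta_\ell)\,\omega_\ell=a_{\ell+1}\omega_{\ell+1}$.

\textbf{Step 3: the map $\Theta$.} Let $\Theta$ be the composition $\mu\mapsto\hat f\mapsto F\mapsto W-1\mapsto q\mapsto\tm$. Since $w_\ell=(\ell-1)\pi_\ell\beta^\ell\omega_\ell$, its linear part is the identity. We measure $\hat f$ and $F$ in $\ell^1$ with weight $(\ell-1)\omega_\ell$, and $W-1$ and $q$ in $\ell^1$ with weight $\omega_\ell$. By \eqref{w1}, both weights $v$ satisfy $v_{s+j}\le Cs^{-4}v_sv_j$ for $s\ge j\ge2$. Iterating,
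\[
v_d\le\frac{C^k\,\ell_1^{-3(k-1)}}{(k-1)!}\prod_{i}v_{\ell_i}.
\]
The nonlinear steps are \eqref{lagr} and $q\leftrightarrow W-1$. In either direction, their $k$-linear terms send degrees $\ell_1\ge\dots\ge\ell_k$ to degree $d$, with a coefficient at most $(Cd)^k/k!\le(C'\ell_1)^k$. So for $k\ge2$ such a term has norm at most $C^k\ell_1^{-1}/(k-1)!$. This proves (i).
\end{proof}

We need the size of the coefficients of \eqref{qeq}. It is convenient to make one more correction,
\[
m_4=\tm_4-\tfrac1{100}\tm_2^2,\qquad m_\ell=\tm_\ell\quad(\ell\ne4),
\]
which makes the coefficients of $m_2^3$ positive. Write the resulting system as $\dot m=Lm+\mathcal N(m)$, and let $y=\sum_{\ell\ge3}|\tm_\ell|$. In equalities, decimals are rounded to the last digit shown; all later inequalities leave room for this rounding.

\begin{lemma}\label{coeff}
We have $\mathcal N_2=0$, $\mathcal N_3=2.869\,m_2^2$ and $\mathcal N_4=0.288\,m_2^2+3.775\,m_2m_3$. The components with $\ell\ge5$ consist of the following terms.
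\begin{enumerate}
\item[(a)] $1.791\,m_2m_3+1.341\,m_3^2$ at $\ell=5$, and $0.727\,m_3^2$ at $\ell=6$.
\item[(b)] Positive multiples of $m_2m_s$, $s\ge4$, with total coefficient at most $5.52$ for each $s$.
\item[(c)] Positive multiples of $\tm_i\tm_s$, where $i,s\ge3$ and $(i,s)\ne(3,3)$, with total coefficient at most $1.45$ for each ordered pair.
\item[(d)] Positive multiples of $m_2^3$, with total coefficient at most $0.06$.
\item[(e)] A remainder whose $\ell^1$ norm, when $|m_2|+y\le2$, is at most
\[
0.063\,m_2^2y+0.028\,|m_2|y^2+0.0033\,y^3+0.0002\,(|m_2|+y)^4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an ordered tuple $(\ell_1,\dots,\ell_k)$ with sum $d$, let $\Omega_n=\omega_n/\prod\omega_{\ell_i}$. The quadratic part of $R$ is $\frac32B_1q^2-3qB_1q$, and its cubic part is $2B_1q^3-\frac92qB_1q^2+3q^2B_1q$. After symmetrization, $\prod\tm_{\ell_i}$ therefore enters \eqref{qeq} with the following coefficients.
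\[
\begin{array}{l|l|l}
&\text{at index }d-1&\text{at index }d\\\hline
k=2&g\,\Omega_{d-1},\quad0.726\le g\le0.762&\frac32(a_{\ell_1}+a_{\ell_2})\,\Omega_d\\
k=3&-g'\,\Omega_{d-1},\quad0\le g'\le0.286&-(a_{\ell_1}+a_{\ell_2}+a_{\ell_3})\,\Omega_d\\
k\ge4&\text{modulus at most }\frac{4k-2}{126}\,\Omega_{d-1}&\frac14\sum a_{\ell_i}\,\Omega_d\ \text{ if }k=4,\ \text{else }0
\end{array}
\]
Precisely, $g=\frac34+\frac32(\theta_{d-1}-\theta_{\ell_1-1}-\theta_{\ell_2-1})$. To evaluate these we use $1/\omega_2=216$ and the increasing sequence
\[
\rho_s=\frac{\omega_s}{\omega_{s+1}}=(s+3)\Big(2s+5+\frac{4s+5}{s^2-1}\Big),
\]
\[
\begin{array}{c|ccccccc}
s&2&3&4&5&6&7&8\\\hline
\rho_s&66.667&78.75&100.8&128.333&160.457&196.875&237.460\\
a_s&4.8&17.143&40&76.364&129.231&201.6&296.471
\end{array}
\]

\emph{Low indices.} In the variables $\tm$, the term $\tm_2^2$ has coefficients $2.4686$ at index $3$ and $0.5925$ at index $4$. The term $\tm_2\tm_3$ has coefficients $4.1178$ at index $4$ and $1.7913$ at index $5$. The correction adds $\frac{a_4}{100}m_2^2$ at index $3$, and $-\frac{a_4-2a_2}{100}m_2^2-\frac{2a_3}{100}m_2m_3$ at index $4$. This gives $\mathcal N_3$ and $\mathcal N_4$. Item (a) is read off the tables in the same way. Inserting $\tm_4=m_4+m_2^2/100$ in the terms $m_2\tm_4$ produces at least $0.031\,m_2^3$ at index $5$ and $0.022\,m_2^3$ at index $6$. The triple $(2,2,2)$ takes away at most $0.026$ and $0.010$. This gives (d).

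\emph{Monotonicity.} Suppose that one entry $s$ of a tuple is raised by one, and that the other entries add up to $n$. Then $\Omega_{d-1}$ and $\Omega_d$ decrease, and $a_s\Omega_d$ is multiplied by $\frac{a_{s+1}}{a_s}\frac{\rho_s}{\rho_{s+n}}$. This factor is at most $1$ if $s\ge4$ and $n\ge3$, or if $s\ge3$ and $n\ge4$. For $s\le5$ this is seen from the table. For $s\ge6$ it follows from
\[
\frac{a_{s+1}}{a_s}\le\frac{s+2}{s-1}\le\frac{(s+6)(2s+11)}{2(s+3)^2}\le\frac{\rho_{s+3}}{\rho_s}.
\]

Replace $g$ and $g'$ by their upper bounds. The pairs in (c) are then dominated by $(3,4)$, whose total is $1.443$. The triples other than $(2,2,2)$ are dominated by $(2,2,3)$, $(2,3,3)$ or $(3,3,3)$, according to the number of entries equal to $2$. Their totals are at most $0.0208$, $0.0093$ and $0.0033$. For $k\ge4$ we use $\omega_7/\omega_2^4<9.3\cdot10^{-4}$ and $a_3\omega_8/\omega_2^4<8.1\cdot10^{-5}$, and each further factor multiplies $\Omega_{d-1}$ by at most $216/(\rho_7\rho_8)<0.005$. This proves (c) and (e).

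Finally, the ordered pairs $(2,4)$ and $(2,5)$ have totals at most $2.755$ and $2.56$. For every $s$,
\[
\frac{a_s}{\rho_s\rho_{s+1}}\le\frac{(s-1)^2(s+2)}{4(s+3)^2(s+4)(2s+3)}\le\frac1{200},
\]
the last inequality being $s^2(2s^2-27s+96)+321s+8\ge0$. So for $s\ge6$ the total of $(2,s)$ is at most $1.026+0.05+324/200<2.7$. This proves (b).
\end{proof}

\section{A solution that does not relax}\label{sec:trap}

\begin{prop}\label{trap}
There are absolute constants $\delta>0$ and $k_0$ such that the following holds for large $\beta$. Let $\varphi=\sum_{\ell=k_0}^N\varphi_\ell P_\ell$ satisfy $\sum_\ell|w_\ell\varphi_\ell-\mathbf 1_{\ell=k}|\le\delta$ for some $k$. Then there is $A\in[\frac13,2]$ for which the solution of \eqref{eq} with datum $-A\varphi$ is global, $\sup_t\|f(t)\|_\beta\le C$, and
\[
w_2f_2(t)\le-0.01\qquad\text{for all }t\ge\tfrac18 .
\]
\end{prop}

The sequence $m$ behaves like a population that drifts toward $\ell=2$, dies there, and reproduces quadratically. Small populations die out and large ones keep growing, and we shoot between the two. The main point is to control the negative part of $m$, which is created by the cubic terms.

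\begin{proof}
We choose $\delta$ small, then $k_0\ge1/\delta$, and then $\beta$ large. For $A\in[0,2]$, Proposition \ref{limit}(i) shows that $m(0)$ is within $C\delta$ of $A\mathbf 1_{\ell=k}$ in $\ell^1$. Define
\[
\Lambda=m_2+\sum_{\ell\ge3}\alpha_\ell m_\ell,\qquad
\alpha_3=\frac98,\qquad\alpha_\ell=\alpha_{\ell-1}-\frac4{a_\ell}\quad(\ell\ge4).
\]
Then $\alpha_4=1.025$, $\alpha_5=0.9726$, $\alpha_6=0.9417$, and $\alpha_\ell>\frac98-\frac4{15}>0.858$ by \eqref{life}.

\textbf{Step 1: the errors.} Suppose that $\|m\|\le2$ on a time interval starting at $0$. Then $\|\mu\|\le K_0$ for an absolute $K_0\ge1$. Let $K=24K_0$. As long as $[f]\le K$, Lemma \ref{dissip}, Proposition \ref{nonlin} and \eqref{embed} give
\[
\frac d{dt}[f]+c\|f\|_*\le C_K(1+N^{-2}\|f\|_*).
\]
If $[f]\ge K/2$, the degrees $\ell>N$ contribute at least $K/12$ to $\|f\|_\beta$. Then $\|f\|_*\ge N^2K/12$, and $[f]$ decreases. Hence $[f]\le K$ throughout, the solution can be continued by Proposition \ref{wp}, and $\int\|f\|_*\le C_K$ over any unit interval. Lemma \ref{error}, Proposition \ref{limit} and the chain rule now yield
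\begin{equation}\label{meq}
\dot m=Lm+\mathcal N(m)+\mathcal E,\qquad\int_I\|\mathcal E\|\,dt\le\delta\quad\text{whenever }|I|\le1 .
\end{equation}
The sum $\sum a_\ell|m_\ell|$ is locally integrable in time. So we may sum \eqref{meq} against bounded weights and use Duhamel's formula with the kernel $p_t$. By \eqref{life}, the contribution of $\mathcal E$ to that formula is at most $C\delta$, uniformly in time.

\textbf{Step 2: if $\|m\|\le\frac25$ at some time, then $\|m\|\le0.9$ and $\Lambda\le1.1$ afterwards.} Let $J=\sum\kappa_\ell|m_\ell|$, where $\kappa_2=1$ and $\kappa_\ell=\kappa_{\ell-1}/(1-a_2/a_\ell)$. Then $\kappa_3=\frac{25}{18}$, $\kappa_4<1.58$, and $\kappa_\ell\le\kappa_3/(1-a_2/15)<2.05$. The operator $L$ contributes at most $-a_2J$ to $\dot J$.

By Lemma \ref{coeff}, the terms $m_2^2$ contribute at most $4.45\,m_2^2$. Any other ordered pair $(i,s)$ contributes at most $2.05\cdot2.8\,|m_im_s|\le4.2\,\kappa_i\kappa_s|m_im_s|$. For $J\le1$ the terms of higher order contribute at most $0.3J^3$. Hence
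\[
\dot J\le-4.8J+5J^2+C\|\mathcal E\|\qquad\text{when }J\le1 .
\]
Initially $J\le0.82$, and $-4.8J+5J^2\le-0.27$ on $[0.82,0.9]$. So $J\le0.9$ afterwards.

\textbf{Step 3: the negative part.} Let $\nu=\sum_{\ell\ge2}m_\ell^-$ and $\nu_4=\sum_{\ell\ge4}m_\ell^-$. Let $\Sigma(t)$ be the sum of the negative parts of $\mathcal N_4$ and of all the terms (a)--(d) in Lemma \ref{coeff}, plus the $\ell^1$ norm of (e). We claim that, if $\Lambda\le\frac32$ and $\|m\|\ge\frac25$ on $[0,T]$, then on this interval
\begin{equation}\label{claim}
\nu\le\frac1{24},\qquad\nu_4\le\frac1{45},\qquad\Sigma\le0.32,\qquad m_2(t)\ge0.01\ \text{ for }t\ge\frac18 .
\end{equation}
By continuity we may assume the first two bounds, provided that we improve them. They imply $m_2,m_3\le1.55$ and
\begin{equation}\label{box}
|m_2|+0.858\,y\le\Lambda+2\nu+0.00858\,m_2^2\le1.61 .
\end{equation}
In particular $\|m\|\le1.88$, so Step 1 applies. Under \eqref{box}, the cubic polynomial in (e) is at most $0.062$; its maximum is attained near $|m_2|=0.89$. So the norm of (e) is at most $0.065$. Since $p_t\ge0$, Duhamel's formula gives
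\begin{equation}\label{duh}
\sum_{\ell\ge n}m_\ell^-(t)\le C\delta+\int_0^t\Sigma(s)\,\sup_i\sum_{\ell\ge n}p_{t-s}(i,\ell)\,ds .
\end{equation}
The sum over $\ell$ increases with $i$. By \eqref{life}, the time integral of the supremum is therefore at most $1/(n^2-1)$.

\emph{The times $t\le\frac18$.} A quadratic term is negative only if it pairs two different indices with opposite signs, and the total coefficient of such a product is at most $5.6$. Thus $\Sigma\le11\nu+0.066$, while $\nu\le C\delta+\int_0^t\Sigma$ by \eqref{duh}. Gronwall's lemma gives $\nu\le0.018+C\delta$ and $\Sigma\le0.27$. This improves both assumptions.

\emph{A lower bound for $m_2$.} We have $p_{1/8}(i,2)\ge0.279$ for all $i\ge2$. For $i=2$ the value is $e^{-0.6}$. For $i\ge3$ it is the mean of $G(\frac18-\tau)$, where $\tau$ is the hitting time of $3$, and
\[
G(s)=\tfrac{25}{18}\,(e^{-a_2s}-e^{-a_3s})\ \text{ for }s\ge0,\qquad G(s)=0\ \text{ for }s<0 .
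\]
The function $G$ is concave on $[0,\frac18]$, so $G(s)\ge8sG(\frac18)$ for all $s\le\frac18$. The mean of $\tau$ is at most $\frac1{15}$. Hence $p_{1/8}(i,2)\ge\frac7{15}G(\frac18)>0.279$.

Now let $t\ge\frac18$, and suppose that $\Sigma\le0.32$ up to time $t$. Duhamel's formula from time $t-\frac18$ gives
\[
m_2(t)\ge0.279\Big(\frac25-\frac1{24}\Big)-\frac1{24}-\frac{0.32}8-C\delta\ge0.01 .
\]

\emph{The times $t\ge\frac18$.} When $m_2\ge0$, the terms (d) are nonnegative, and Lemma \ref{coeff} gives
\[
\Sigma\le(3.775\,m_2\nu-0.288\,m_2^2)^++m_2(1.8\,\nu+3.72\,\nu_4)+2.9\,y\nu+0.065 .
\]
Insert the assumed bounds for $\nu$ and $\nu_4$, and eliminate $y$ by \eqref{box}. For $0\le m_2\le1.55$ we obtain
\[
\Sigma\le(0.158\,m_2-0.288\,m_2^2)^++0.2268+0.0169\,m_2+0.065<0.32 .
\]
Together with the lower bound for $m_2$ and continuity, this shows that $\Sigma\le0.32$ and $m_2\ge0.01$ persist for $t\ge\frac18$. Since $m_2^-=0$, \eqref{duh} with $n=3$ and $n=4$ gives
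\[
\nu\le\frac{0.32}8+C\delta<\frac1{24},\qquad\nu_4\le\frac{0.32}{15}+C\delta<\frac1{45}.
\]
This proves \eqref{claim}.

\textbf{Step 4: large values of $\Lambda$ do not come back.} Assume the hypotheses of Step 3. The contribution of $L$ to $\dot\Lambda$ is
\[
-4.8\,m_2-\frac{15}7m_3+4\sum_{\ell\ge4}m_\ell,\qquad\text{and}\qquad
4\sum_{\ell\ge4}m_\ell\ge3.9\Big(\Lambda-m_2-\frac98m_3\Big)-0.66\,\nu_4 .
\]
We keep $\mathcal N_3$, $\mathcal N_4$ and the terms (a). The other terms contribute at least $-\Sigma$, because $\alpha_\ell\le1$ for $\ell\ge5$. Thus $\dot\Lambda\ge3.9\Lambda+P-0.66\,\nu_4-\Sigma-C\|\mathcal E\|$, with
\[
P=3.523\,m_2^2+5.612\,m_2m_3+1.989\,m_3^2-8.7\,m_2-6.530\,m_3 .
\]
Put $s=1.876\,m_2+1.41\,m_3$. Then
\[
P=s^2-4.64\,s+0.004\,m_2^2+0.321\,m_2m_3+0.001\,m_3^2+0.005\,m_2+0.012\,m_3 .
\]
Since $-\frac1{24}\le m_2,m_3\le1.55$, it follows that $P\ge-5.42$. Therefore
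\[
\dot\Lambda\ge3.9\Lambda-5.76-C\|\mathcal E\|,
\]
and $3.9\Lambda-5.76\ge0.01$ when $\Lambda\ge1.48$. Suppose that $\Lambda>1.49$ at some time. By Step 2, $\|m\|>\frac25$ up to that time. By the last inequality and \eqref{meq}, $\Lambda$ then remains above $1.48$ for as long as $\Lambda\le\frac32$. In particular $\|m\|$ remains above $\frac25$.

\textbf{Step 5: shooting.} At $t=0$ we have $\Lambda\ge0.858A-C\delta$. So there is a first $A_1\le2$ for which $\Lambda(0)=1.495$. For $A\in[0,A_1]$, let $T_A\le\infty$ be the first time at which $\Lambda=\frac32$. By Steps 1--3, the solution exists up to $T_A$, with $\|m\|<2$. Let
\[
\mathcal U=\{A:\ \Lambda(t)>1.49\text{ for some }t<T_A\},\qquad
\mathcal V=\{A:\ \|m(t)\|<\tfrac25\text{ for some }t<T_A\}.
\]
Both sets are open in $[0,A_1]$ by continuous dependence, and they are disjoint by Steps 2 and 4. Also $0\in\mathcal V$ and $A_1\in\mathcal U$. By connectedness, some $A$ belongs to neither.

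For this $A$ we have $T_A=\infty$, and $\|m\|\ge\frac25$ for all time. In particular $A\ge\frac13$. Step 1 bounds $\|f\|_\beta$, and \eqref{claim} gives $-w_2f_2=m_2\ge0.01$ for $t\ge\frac18$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{dissip} and Proposition \ref{nonlin}, if $\|f\|_\beta\le1$ then
\[
\frac d{dt}[f]+c\|f\|_*\le C\|f\|_\beta\|f\|_* .
\]
If $c_0$ is small, the right side is absorbed, and $[f]$ decreases. By Proposition \ref{wp} the solution is global, and
\begin{equation}\label{decay}
\|f(t)\|_\beta+\int_t^\infty\|f\|_*\,ds\le Ce^{-\gamma t}\|f_0\|_\beta .
\end{equation}
This proves (i).

For (ii), apply Proposition \ref{trap} with $\varphi=P_k/w_k$. Since $w_2=\beta^2/144$, the solution satisfies $|f_2(t)|\ge\beta^{-2}$ for $t\ge\frac18$. By \eqref{embed}, $\|f\|_{C^2}\le C\beta^{-2}$, which gives the upper bound for the distance. Suppose that $\Gamma(t)$ is within distance $\epsilon\le\beta^{-2}$ of some sphere. That sphere is then within $C\beta^{-2}$ of the unit sphere about $c(t)$. So $f$ differs from a polynomial of degree one by at most $C(\epsilon+\beta^{-4})$. Hence $\beta^{-2}\le C(\epsilon+\beta^{-4})$, and $\epsilon\ge c\beta^{-2}$.
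\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $A=\|f_0\|_{W^{1,\infty}}/\varepsilon_\beta$ be small. Proposition \ref{local} gives a solution up to time $t_0$, where
\begin{equation}\label{att0}
\|f(t_0)\|_{W^{1,\infty}}+N^{-5/2}\|f(t_0)\|_{C^{3,1/2}}\le CA\varepsilon_\beta .
\end{equation}
In particular $f(t_0)$ is small in $C^{3,1/2}$. By the implicit function theorem, a shift of the center by $O(A\varepsilon_\beta)$ achieves $\Pi_1f(t_0)=0$. This shift changes \eqref{att0} only in the constant.

For $t\ge t_0$ we look for a solution of \eqref{eq} of the form $f=e^{(t-t_0)\mathcal L}f(t_0)+g$, with $g(t_0)=0$. By Lemma \ref{dissip} and Propositions \ref{lip} and \ref{nonlin}, the Duhamel map for $g$ satisfies, on $[t_0,\infty)$,
\[
\Big\|\int_{t_0}^te^{(t-s)\mathcal L}\mathcal Q(f(s))\,ds\Big\|_{E_\infty}
\le C\sup_s\|f\|_-\int_{t_0}^\infty\|f\|_+\,ds\le C\big(A+\|g\|_{E_\infty}\big)^2 .
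\]
The same results show that it is a contraction on the ball $\|g\|_{E_\infty}\le A$. We obtain a global solution. As $\|f\|_-$ is small, the argument of Proposition \ref{wp} shows that it is classical and continues the solution of Proposition \ref{local}.

Since $\int_{t_0}^\infty\|f\|_\beta\le CA$, there is $t_1\le2$ with $\|f(t_1)\|_\beta\le CA\le c_0$. The bound for $\|f\|_{C^2}$ now follows from \eqref{decay} and \eqref{embed}. The velocity $\dot c$ is the vector $a$ in the definition of $\mathcal P(f)$. It is an analytic function of $f\in C^3$ which equals $\frac23\beta e_3$ at $f=0$. So $|\dot c-\frac23\beta e_3|\le C\beta\|f\|_{C^3}\le C\beta\|f\|_*$, and \eqref{decay} gives the convergence of the center.

(ii) Let $\delta$ and $k_0$ be as in Proposition \ref{trap}. By \eqref{gauss} there is an absolute $M$ such that $w_{N-2n}\le\delta w_N$ for $n=\lceil M\sqrt N\rceil$ and large $N$. Proposition \ref{trap} then applies, with $k=N$, to
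\[
\varphi=\frac{P_N-P_{N-2n}}{w_N}.
\]
By Lemma \ref{legendre} and \eqref{gauss}, the datum $f_0=-A\varphi$ satisfies
\[
\|f_0\|_{W^{1,\infty}}\le C\frac{N^{3/4}}{w_N}\le C\beta^{19/8}e^{-2\sqrt\beta}.
\]
The bounds for the distance to the spheres follow as in the proof of Theorem \ref{main2}.
\end{proof}

\end{document}
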